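\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\title{Asymptotic symmetry in the presence of nodal equilibria:
a short proof of the theorems of F\"oldes and Pol\'a\v cik}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded nonnegative solutions of
$u_t=\Delta u+f(x,u,\nabla u)+h(x,t)$ which vanish on the boundary of a
bounded, reflectionally symmetric domain. Here $f$ is symmetric and $h$
decays in time. F\"oldes and Pol\'a\v cik proved that such a solution
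either converges to an even equilibrium with interior zeros or has only
symmetrically decreasing limit profiles. They also classified the bounded
entire solutions for $h\equiv0$. We give a short proof of both theorems in
their full generality, using only classical facts about linear parabolic
equations. The key point is that the critical position of the moving
hyperplane is the same for all limit profiles. The symmetry of nonnegative
equilibria is proved as well, rather than quoted.
\end{abstract}

\section{Introduction}

This paper concerns nonnegative solutions of the problem
\begin{equation}\label{pert}
\begin{aligned}
u_t&=\Delta u+f(x,u,\nabla u)+h(x,t),&\quad&(x,t)\in\Om\times(0,\infty),\\
u&=0,&&(x,t)\in\partial\Om\times(0,\infty),
\end{aligned}
\end{equation}
where $h(\cdot,t)\to0$ as $t\to\infty$, and of its autonomous limit
\begin{equation}\label{aut}
\begin{aligned}
U_t&=\Delta U+f(x,U,\nabla U),&\quad&(x,t)\in\Om\times\R,\\
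U&=0,&&(x,t)\in\partial\Om\times\R.
\end{aligned}
\end{equation}
The bounded domain $\Om\subset\R^N$ is convex in $x_1$ and symmetric about
$\{x_1=0\}$. The equation in \eqref{aut} is unchanged by the reflection in
any hyperplane $\{x_1=\la\}$.

We first recall the background. The method of moving hyperplanes shows that
positive equilibria are even in $x_1$ and decreasing for $x_1>0$
\cite{BN,GNN}. Parabolic counterparts, under positivity assumptions that
persist in the limit of large time, were obtained in \cite{Ba,BS,HP,P07}.
A nonnegative equilibrium, however, may have interior zeros, and then it is
not monotone. The simplest example is $1+\cos x$ on $(-3\pi,3\pi)$ with
$f(u)=u-1$; see \cite{P12,PT} for others. Pol\'a\v cik proved that such
equilibria are still even \cite{P12} and that their number is finite
\cite{P14}.

The role of these equilibria in the dynamics was determined by F\"oldes and
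Pol\'a\v cik \cite{FP}, whose two main results are Theorems \ref{thm1} and
\ref{thm2} below. Their argument, the only one known to us, begins with the
entire solutions. It draws on the two elliptic theorems just mentioned, on
the asymptotic positivity and asymptotic symmetry theorems of \cite{P07}, on
principal Floquet solutions in nonsmooth domains \cite{Hu}, and on backward
uniqueness. The result for \eqref{pert} is then deduced by constructing a
flow on the $\om$-limit set $\om(u)$, proving that it is chain transitive,
and applying a theorem of Conley \cite{Co} to a Morse decomposition.

Our purpose is to give a proof which needs none of these tools. We quote only
the maximum principles, the standard regularity estimates, and weak unique
continuation for linear equations. Let $\La(z)$ be the position at which the
moving hyperplane stops for a function $z$. The proof has three steps.
\begin{enumerate}
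\item One application of unique continuation shows that only equilibria can
obstruct the hyperplane, and that at most countably many do. No regularity
of the nodal set is needed.
\item In unit time, the negative part of the difference between the
reflection of $u$ and $u$ itself contracts, provided that it is supported on
a set of small measure. As a consequence, a position which no equilibrium
obstructs cannot lie between two values of $\La$ on $\om(u)$. Hence
\emph{$\La$ is constant on $\om(u)$}.
\item By the same contraction, a positive value of $\La$ drops in the limit
along any nonstationary solution of \eqref{aut}. So if the constant is
positive, then $\om(u)$ is countable and, being connected, is a point.
\end{enumerate}
The case in which $0$ is an equilibrium is handled by a rescaling. The
evenness of equilibria follows from the lemma behind the first step, once the
hyperplane is moved in each nodal domain separately.

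Several ideas come from earlier work. The use of $\La$ as a Lyapunov
functional is due to Hess and Pol\'a\v cik \cite{HP}, and the use of sets of
small measure in the moving hyperplane method to Berestycki and Nirenberg
\cite{BN}. Unique continuation from a reflected piece of the boundary is the
mechanism of \cite{P12,P14} and, applied to time translates, of
\cite[Lemma 4.5]{FP}. Our Lemma \ref{cone} is a scale-invariant form of
\cite[Lemma 3.7]{FP}. Its proof compares the decay rates of the positive and
negative parts of a solution, an idea from \cite{P07}. The second step is a
concrete instance of Conley's principle that a chain transitive set has no
proper attractor.

Section \ref{main} contains the statements and Section \ref{lin} the linear
estimates. The two theorems are proved in Sections \ref{pf1} and \ref{pf2}.

\section{Main results}\label{main}

Write $x=(x_1,x')$ and $P_\la x=(2\la-x_1,x')$. For $G\subset\R^N$ put
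$G_\la=\{x\in G:x_1>\la\}$. Lebesgue measure is denoted by $|\cdot|$. The
following hypotheses are in force throughout.
\begin{itemize}
\item[(D1)] $\Om$ is a bounded domain, convex in $x_1$, with $P_0\Om=\Om$.
\item[(D2)] The number of components of $\Om_\la$ is finite for all $\la>0$.
\item[(A)] For some $\varsigma\in(0,1)$ and $R>0$, every ball $B$ of radius
less than $R$ centered on $\partial\Om$ satisfies
$|\Om\cap B|\le\varsigma|B|$.
\item[(F1)] $f=f(x,u,p)$ is continuous on $\bar\Om\times[0,\infty)\times\R^N$,
locally H\"older continuous on $\Om\times[0,\infty)\times\R^N$, and Lipschitz
in $(u,p)$ with a constant $\beta$ independent of $x$.
\item[(F2)] $f$ does not depend on $x_1$ and is even in $p_1$.
\item[(H)] $h$ is a bounded continuous function, and $h(\cdot,t)\to0$
uniformly as $t\to\infty$.
\end{itemize}
By (D1),
\[
\Om=\{x:|x_1|<a(x')\},
\]
where $a\ge0$ and the sets $\{a>\la\}$ are open in $\R^{N-1}$ (a one-point
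space if $N=1$). Let $\ell=\sup a$.

Solutions are always nonnegative, classical, and continuous up to the
boundary. We write $u(t)$ for $u(\cdot,t)$ and regard it as an element of
$C_0(\bar\Om)$, the space of continuous functions vanishing on $\partial\Om$
with the supremum norm $\|\cdot\|$. The sets of limit points of $u(t)$ in
this space as $t\to\infty$ and $t\to-\infty$ are $\om(u)$ and $\alpha(u)$.

For $z\in C_0(\bar\Om)$ and $\la\in[0,\ell]$ define
\[
V_\la z=z\circ P_\la-z\ \text{ on }\overline{\Om_\la},\qquad
m_\la(z)=\sup_{\Om_\la}\,(V_\la z)^-,
\]
where $s^\pm=\max\{\pm s,0\}$ and $m_\ell=0$. The formula
\[
m_\la(z)=\max_{x\in\bar\Om}\big(z(x)-z(\min\{x_1,2\la-x_1\},x')\big)^+
\]
shows that $m_\la(z)$ is continuous in $(\la,z)$. Set
\[
\La(z)=\min\{\la\in[0,\ell]: m_\mu(z)=0\text{ for all }\mu\in[\la,\ell]\}.
\]
The sets $\{\La\le\la\}$ are closed. Finally, let $\cA$ be the set of bounded
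solutions of \eqref{aut}, let $E\subset\cA$ be the set of equilibria, and let
$E_+=\{z\in E:\La(z)>0\}$.

\begin{theorem}\label{thm1}
Let $u$ be a bounded global solution of \eqref{pert}. Then all elements of
$\om(u)$ are even in $x_1$. Furthermore, either $\om(u)=\{z\}$ with
$z\in E_+$, or all nonzero elements of $\om(u)$ are strictly decreasing in
$x_1$ on $\Om_0$.
\end{theorem}

\begin{theorem}\label{thm2}
Every $U\in\cA$ satisfies precisely one of the following:
\begin{itemize}
\item[(i)] $\La(U(t))=0$ for all $t\in\R$;
\item[(ii)] $U\in E_+$;
\item[(iii)] $\alpha(U)=\{\xi_*\}$ with $\xi_*\in E_+$, and $\La=0$ on
$\om(U)$;
\item[(iv)] $\alpha(U)=\{\xi_*\}$ and $\om(U)=\{\xi^*\}$, with
$\xi_*,\xi^*\in E_+$ and $\La(\xi^*)<\La(\xi_*)$.
\end{itemize}
When $f(\cdot,0,0)\ge0$, only (i) is possible.
\end{theorem}

\begin{remark}
These are Theorems 2.2 and 2.3 of \cite{FP}. There $f$ is also assumed to be
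differentiable in $(u,p)$, which we do not need. In our proof, (A) enters
only through the boundary estimate in (L4) below, and (D2) only through
Lemma \ref{cone}.
\end{remark}

\section{Linear inequalities and moving hyperplanes}\label{lin}

\subsection{Linear inequalities}

The letter $L$ stands for an operator $\Delta+b(x,t)\cdot\nabla+c(x,t)$ with
measurable coefficients satisfying $|b|,|c|\le\beta$. Let $Q=G\times I$, where
$G\subset\R^N$ is open and $I$ is an open interval, and let $\eta\ge0$. We
write $w\in\cS_\eta(Q)$ if $w\in W^{2,1}_{N+1,\rm loc}(Q)$ and
\begin{equation}\label{ineq}
|w_t-\Delta w|\le\beta(|w|+|\nabla w|)+\eta\quad\text{a.e. in }Q.
\end{equation}
Equivalently, $|w_t-Lw|\le\eta$ for some $L$. Functions independent of $t$
are allowed.

Apart from interior Schauder regularity, the following classical results are
all that we use without proof. In them $v\in W^{2,1}_{N+1,\rm loc}(Q)$.
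Whenever boundary values appear, continuity up to the boundary is understood.
\begin{itemize}
\item[(L1)] (\emph{Aleksandrov--Krylov estimate} \cite{Kr,Li,Ts}.)
If $G\subset\Om$, $I=(0,1)$, and $v\ge0$ on the parabolic boundary of $Q$,
then
\[
\sup_Q v^-\le C_0\|(v_t-Lv)^-\|_{L^{N+1}(Q)},\qquad
C_0=C_0(N,\beta,\operatorname{diam}\Om).
\]
This contains the comparison principle.
\item[(L2)] (\emph{Strong maximum principle} \cite{Kr,Li}.)
If $G$ is connected, $v\ge0$, $v_t-Lv\ge0$, and $v(x_0,t_0)=0$ at a point of
$Q$, then $v=0$ in $Q\cap\{t\le t_0\}$.
\item[(L3)] (\emph{Unique continuation} \cite{AV,SS}.)
If $G$ is connected and $v\in\cS_0(Q)$ vanishes on $B\times I$ for a ball
$B\subset G$, then $v\equiv0$.
\item[(L4)] (\emph{H\"older and $L^p$ estimates} \cite[Chapter VII]{Li}; see
also the proof of \cite[Proposition 2.7]{P07}.)
Let $J\subset I$ be a compact interval. A uniformly bounded family of
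functions in $\cS_\eta(\Om\times I)$ which vanish on $\partial\Om\times I$ is
bounded in a H\"older space on $\bar\Om\times J$, and in
$W^{2,1}_{p,\rm loc}(\Om\times I)$ for every $p<\infty$.
\end{itemize}
A sequence as in (L4) thus has a subsequence which converges uniformly on each
$\bar\Om\times J$ and weakly in $W^{2,1}_{p,\rm loc}$, with locally uniform
convergence of the gradients. Such limits preserve \eqref{ineq}.

Our basic estimate is the second inequality of the next lemma.

\begin{lemma}\label{basic}
Let $G\subset\Om$ be open, and let $w\in\cS_\eta(G\times(0,1))$ be nonnegative
on $\partial G\times[0,1]$. Put $m(t)=\sup_G w^-(\cdot,t)$. Then
\begin{align}
m(t)&\le e^{\beta t}(m(0)+\eta)\qquad(0\le t\le1),\label{grow}\\
m(1)&\le C\,|\{w<0\}|^{1/(N+1)}\,m(0)+C\eta,\label{contr}
\end{align}
where $\{w<0\}\subset G\times(0,1)$ and $C\ge1$ depends only on $\beta$ and
$\Om$.
\end{lemma}

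\begin{proof}
The function $w+e^{\beta t}(m(0)+\eta t)$ is a supersolution for
$\partial_t-L$, so it is nonnegative by (L1). This gives \eqref{grow}. Next,
$v=tw$ is nonnegative on the parabolic boundary, and
\[
v_t-Lv\ge-w^--\eta\ge-e^\beta(m(0)+\eta)\chi_{\{w<0\}}-\eta.
\]
Now (L1) gives \eqref{contr}.
\end{proof}

From here on, $C$ is the constant in \eqref{contr}.

\subsection{From nonlinear equations to linear inequalities}

By (F1), the difference of two solutions of the equation in \eqref{aut}
belongs to $\cS_0$ wherever both are defined. By (F2), reflections and
translations in $x_1$ take solutions of that equation to solutions. Similarly,
if $u$ solves \eqref{pert} and $\mu\in[0,\ell)$, then
\begin{equation}\label{refl}
V_\mu u\in\cS_{\eta(t)}(\Om_\mu\times(t,\infty)),\qquad
\eta(t):=2\sup_{\Om\times[t,\infty)}|h|.
\end{equation}
Since $u\ge0$, we also have $V_\mu u\ge0$ on $\partial\Om_\mu$, so
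Lemma \ref{basic} applies to $V_\mu u$. It applies with $\eta=0$ to $V_\mu U$
for $U\in\cA$.

To make the measure in \eqref{contr} small we use the following observation.
Let $G\subset\Om$ be open, let $\mu_n\to\mu$ in $[0,\ell]$, and let continuous
functions $u_n$ converge to $U$ uniformly on $\bar\Om\times[0,1]$. If
$V_\mu U>0$ in $G_\mu\times(0,1)$, then
\begin{equation}\label{dom}
\big|\{(x,t)\in G_{\mu_n}\times(0,1):V_{\mu_n}u_n(x,t)<0\}\big|\to0.
\end{equation}
Indeed, a point with $x_1\ne\mu$ lies in only finitely many of these sets, and
dominated convergence applies. The case $G_\mu=\emptyset$ is included.

Now let $u$ be a bounded solution of \eqref{pert}. It belongs to $\cS_\eta$
with $\eta=\sup|f(\cdot,0,0)|+\sup|h|$. By (L4), for any $t_n\to\infty$ a
subsequence of $u(t_n+\cdot)$ converges, in the sense described above, to a
bounded strong solution $U$ of \eqref{aut}. Since $U$ and $\nabla U$ are
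locally H\"older continuous, (F1) and Schauder regularity give $U\in\cA$.
Hence $\om(u)$ is nonempty, compact, connected, and \emph{invariant}: each of
its elements is $U(0)$ for some $U\in\cA$ with all values in $\om(u)$. The same
argument applies to the $\alpha$- and $\om$-limit sets of elements of $\cA$.

\subsection{Two properties of the functional $\La$}

For $U\in\cA$ put $\La^*(U)=\sup_{t\in\R}\La(U(t))$.

\begin{lemma}\label{start}
$\La^*(U)<\ell$ for each $U\in\cA$.
\end{lemma}

\begin{proof}
For all $\mu$ close to $\ell$, the measure of $\Om_\mu$ is so small that
\eqref{contr} gives $m_\mu(U(t))\le\frac12m_\mu(U(t-1))$ for every $t$. Since
$U$ is bounded, iteration yields $m_\mu(U(t))=0$.
\end{proof}

\begin{lemma}\label{cone}
Let $U\in\cA$ and $\la=\La^*(U)>0$. Let $z\in C_0(\bar\Om)$ satisfy
$V_\la z>0$ in $\Om_\la$.
\begin{itemize}
\item[(i)] If $z=U(\tau)$ for some $\tau$, then $\La<\la$ on $\om(U)$.
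\item[(ii)] There are no sequences $t_n\to-\infty$ and $\kappa_n>0$ with
$\kappa_nU(t_n)\to z$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a closed ball in each component of $\Om_\la$ and let $B$ be their
union. By (D2), $B$ is compact.

We begin with a standard barrier. Let $\gamma:[0,1]\to\Om_\la$ be a smooth
path starting at the center of one of the balls. Let $r>0$ be smaller than the
radius of that ball and than the distance from the path to $\partial\Om_\la$.
Put $q=1-|x-\gamma(t)|^2/r^2$ and $\varphi=e^{-kt}(q^+)^2\in W^{2,1}_\infty$.
Where $q>0$, the identity $|\nabla q|^2=4(1-q)/r^2$ gives
\[
e^{kt}(\varphi_t-L\varphi)\le-kq^2+C_1q-8/r^2,
\qquad C_1=C_1(N,\beta,r,\gamma).
\]
Fix $k>0$ so large that the right side is nonpositive for all $q$. Let $\psi$
be the supremum of all the functions $\varphi$ so obtained. It is lower
semicontinuous, and $0<\psi\le1$ on $\Om_\la\times(0,1]$, because a path can
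reach any point at any positive time. By comparison with each $\varphi$,
every $v\ge0$ with $v_t-Lv\ge0$ in $\Om_\la\times(0,1)$ satisfies
\begin{equation}\label{low}
v\ge\psi\,\min_Bv(\cdot,0)\quad\text{in }\Om_\la\times(0,1].
\end{equation}

Set $\theta=\frac12\min_B\psi(\cdot,1)\in(0,\frac12]$. Choose
$\sigma\in(0,\la)$ so small that
\[
\sigma e^\beta\le\theta,\qquad
C\big(|\{\psi<\sigma e^\beta\}|+|\Om_{\la-\sigma}\setminus\Om_\la|
\big)^{1/(N+1)}\le\theta,
\]
the first measure being taken in $\Om_\la\times(0,1)$. For
$\mu\in[\la-\sigma,\la]$ consider the cone
\[
K_\mu=\{\zeta\in C_0(\bar\Om):m_\mu(\zeta)\le\sigma\min_BV_\mu\zeta\}.
\]
Suppose that $U(\tau)\in K_\mu$. Write $w(t)=V_\mu U(\tau+t)$,
$m(t)=m_\mu(U(\tau+t))$, and $d(t)=\min_Bw(t)$, so that
$0\le m(0)\le\sigma d(0)$. Applying \eqref{low} to $v=w+e^{\beta t}m(0)$, which
is nonnegative by \eqref{grow}, we find
\[
w\ge d(0)\,(\psi-\sigma e^\beta)\quad\text{in }\Om_\la\times(0,1].
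\]
This gives $d(1)\ge\theta d(0)$. It also shows that within
$\Om_\la\times(0,1)$ the function $w$ can be negative only where
$\psi<\sigma e^\beta$, so \eqref{contr} gives $m(1)\le\theta m(0)$. Thus
$U(\tau+1)\in K_\mu$. Iterating, and using \eqref{grow} at intermediate times,
we conclude that
\begin{equation}\label{decay}
U(\tau)\in K_\mu\quad\Longrightarrow\quad
m_\mu(U(t))\le e^\beta\,2^{1-(t-\tau)}\sup U\quad(t\ge\tau).
\end{equation}

Since $m_\la(z)=0<\min_BV_\la z$, by continuity there is $\ep\in(0,\sigma)$
such that $K_\mu$ contains the $\ep$-neighborhood of $z$ for all
$\mu\in[\la-\ep,\la]$. In case (i), \eqref{decay} shows that $m_\mu=0$ on
$\om(U)$ for these $\mu$. The same is true for $\mu\ge\la=\La^*(U)$, so
$\La\le\la-\ep$ on $\om(U)$.

If sequences as in (ii) existed, then for large $n$ and all
$\mu\in[\la-\ep,\la]$ we would have $\kappa_nU(t_n)\in K_\mu$, that is,
$U(t_n)\in K_\mu$. Letting $\tau=t_n\to-\infty$ in \eqref{decay}, we would
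obtain $\La^*(U)\le\la-\ep$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

Let $O\subset\R^{N-1}$ be open and nonempty, and let $\la>0$. We call
$z\in C_0(\bar\Om)$ \emph{mirrored over $O$} (at $\la$) if $a>\la$ on $O$ and
$V_\la z=0$ in $\Om_\la\cap(\R\times O)$. Such a function has zeros inside
$\Om$:
\begin{equation}\label{zero}
z(2\la-a(x'),x')=0\qquad(x'\in O).
\end{equation}
Each component of $\Om_\la$ has the form $\Om_\la\cap(\R\times O)$, where $O$
is its projection. So $z$ is mirrored whenever $\la>0$ and $V_\la z$ vanishes
on a component of $\Om_\la$.

\begin{lemma}\label{mirror}
Let $U_1,U_2\in\cA$, $\la_1,\la_2>0$, and let $I$ be an open interval. Assume
that $U_i(t)$ is mirrored over the same set $O$ at $\la_i$, for $i=1,2$ and all
$t\in I$. Then $U_1=U_2$ in $\Om\times I$.
\end{lemma}

\begin{proof}
Let $A=\sup_Oa$ and fix $r$ with $0<r<\min\{\la_i,A-\la_i\}$ for $i=1,2$. Take
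an open ball $O_0\subset O$ on which $a>A-r$, and set
$Y=(A-r,A+r)\times O_0$. This convex open set meets $\Om$, and
\[
Y\cap\Om\subset\Om_{\la_i},\qquad
P_{\la_i}Y\subset(r-A,A-r)\times O_0\subset\Om.
\]
Hence $\tilde U_i(x,t)=U_i(P_{\la_i}x,t)$ is a nonnegative $C^{2,1}$ function
on $Y\times I$ which equals $U_i$ for $x\in Y\cap\Om$. It vanishes for
$x\in Y\cap\partial\Om$, and so does its gradient, since these points are
minima.

Let $W$ be $U_1-U_2$ extended by zero outside $\Om$. On $Y\times I$ we have
$W=\chi_\Om(\tilde U_1-\tilde U_2)$. If $g\in C^1(Y)$ vanishes on
$Y\cap\partial\Om$, then $\chi_\Om g$ is locally Lipschitz in $Y$. Its
gradient is $\chi_\Om\nabla g$ a.e., because the gradient of a Lipschitz
function vanishes a.e. on its zero set. We apply this, for each $t$, to
$\tilde U_1-\tilde U_2$ and to its first spatial derivatives. Since $\chi_\Om$
does not depend on $t$, it follows that
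$W\in W^{2,1}_{\infty,\rm loc}((\Om\cup Y)\times I)$ and that its derivatives
vanish a.e. outside $\Om\times I$. Thus $W\in\cS_0((\Om\cup Y)\times I)$. The
set $\Om\cup Y$ is connected, and $W=0$ for $x\in(A,A+r)\times O_0$. By (L3),
$W\equiv0$.
\end{proof}

We shall also need a simple consequence of (L3):
\begin{equation}\label{flat}
\text{if $z\in E$ and $z_{x_1}=0$ on a ball in $\Om$, then $z\equiv0$.}
\end{equation}
To see this, take any domain $G\Subset\Om$ which meets the ball. For small $s$,
the function $z(x_1+s,x')-z(x)$ is of class $\cS_0$ in $G$ and vanishes on an
open subset, hence in all of $G$. So $z_{x_1}\equiv0$ in $\Om$, and the
boundary condition gives $z\equiv0$.

\begin{lemma}\label{rigid}
Let $U\in\cA$ and $z=U(0)\not\equiv0$. Let $\la\in(0,\ell)$ and
$\la\ge\La(z)$. Then either $V_\la U>0$ in $\Om_\la\times(0,\infty)$, or
$z\in E_+$ and $\La(z)=\la$.
\end{lemma}

\begin{proof}
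By \eqref{grow}, $V_\la U\ge0$ for $t\ge0$. Suppose that it has a zero in
$\Om_\la$ at a time $t_0>0$. By (L2), it vanishes on $D\times[0,t_0]$ for a
component $D$ of $\Om_\la$. For each $s\in(0,t_0)$, Lemma \ref{mirror} applies
to $U$ and $U(s+\cdot)$ on $(0,t_0-s)$. Hence $U$ is independent of $t$ on
$[0,t_0]$, and $z\in E$. If $\la>\La(z)$, then for each $x\in D$ the function
$\mu\mapsto V_\mu z(x)$ has a local minimum at $\la$. Thus $z_{x_1}=0$ on
$P_\la D$, contrary to \eqref{flat}. So $\La(z)=\la>0$.
\end{proof}

We turn to the equilibria. Let $z\in E$, and let $G\subset\Om$ be an open set
with $z=0$ on $\partial G$. Denote by $\La(z,G)$ the least $\la\ge0$ such that
$V_\mu z\ge0$ in $G_\mu$ for all $\mu\in[\la,\ell]$. In particular,
$\La(z,\Om)=\La(z)$.

\begin{lemma}\label{stop}
If $\la=\La(z,G)>0$, then $|G|\ge C^{-N-1}$ and $V_\la z$ vanishes on a
component of $G_\la$.
\end{lemma}

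\begin{proof}
There are $\mu_n\uparrow\la$ for which the sets
$\{x\in G_{\mu_n}:V_{\mu_n}z<0\}$ are nonempty. As $V_{\mu_n}z\ge0$ on
$\partial G_{\mu_n}$, estimate \eqref{contr} shows that each of them has
measure at least $C^{-N-1}$. By \eqref{dom}, the nonnegative function
$V_\la z$ must therefore have a zero in $G_\la$. Now apply (L2).
\end{proof}

\begin{lemma}\label{count}
The set $E_+$ is at most countable. It is empty if $f(\cdot,0,0)\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{stop} with $G=\Om$, each $z\in E_+$ is mirrored over some member
of a fixed countable base of $\R^{N-1}$. By Lemma \ref{mirror}, this member
determines $z$. If $f(\cdot,0,0)\ge0$, then $-Lz\ge0$ for some $L$. In that case
\eqref{zero} and (L2) force $z\equiv0$, which is not in $E_+$.
\end{proof}

In particular, a nonempty connected subset of $E_+$ is a single point, as is
every countable connected metric space.

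\begin{lemma}\label{even}
Each $z\in E$ is even in $x_1$.
\end{lemma}

This result is due to Pol\'a\v cik \cite{P12}; we give a short proof in
Subsection \ref{sub}.

If $U\in\cA$ and $U(\tau)\equiv0$, then $U_t(\tau)\equiv0$ because $U\ge0$. The
equation then shows that
\begin{equation}\label{nonzero}
U(\tau)\equiv0\text{ is possible only if }f(\cdot,0,0)\equiv0.
\end{equation}
The next lemma disposes of this case. As in \cite{FP}, we normalize the
solution, but we need to do so only along one sequence of times.

\begin{lemma}\label{null}
If $f(\cdot,0,0)\equiv0$, then $\La^*(U)=0$ for all $U\in\cA$.
\end{lemma}

\begin{proof}
Suppose that $\la=\La^*(U)>0$, and let $M(t)=\|U(t)\|$. Since $U\in\cS_0$,
estimate \eqref{grow} for $-U$ gives
\begin{equation}\label{M}
M(t+s)\le e^{\beta s}M(t)\qquad(s\ge0).
\end{equation}
Thus $M>0$ near $-\infty$. As $M$ is bounded, there are $t_n\to-\infty$ with
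$M(t_n-1)\le2M(t_n)$. The functions $U(t_n+\cdot)/M(t_n)$ are then bounded by
$2e^{3\beta}$ on $\Om\times(-1,2)$. By (L4), a subsequence converges to some
$Z$ with $\|Z(0)\|=1$. Both $Z$ and $V_\la Z$ are nonnegative and of class
$\cS_0$. By (L2), $Z(1)>0$ in $\Om$, so $Z(1)$ is not mirrored, in view of
\eqref{zero}. By (L2) again, $V_\la Z(1)>0$ in $\Om_\la$. Since
$U(t_n+1)/M(t_n)\to Z(1)$, this contradicts Lemma \ref{cone}(ii).
\end{proof}

We come to the central step.

\begin{lemma}\label{const}
If $u$ is a bounded global solution of \eqref{pert}, then $\La$ is constant on
$\om(u)$.
\end{lemma}

\begin{proof}
By Lemma \ref{null} and invariance, we may assume $f(\cdot,0,0)\not\equiv0$.
Suppose that $z_1,z_2\in\om(u)$ and $\La(z_1)<\La(z_2)$. Lemma \ref{count}
allows us to fix
\[
\la\in(\La(z_1),\La(z_2))\setminus\La(E_+).
\]
Put $y(t)=\max_{\mu\in[\la,\ell]}m_\mu(u(t))$. Then
\begin{equation}\label{osc}
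\liminf_{t\to\infty}y(t)=0<\limsup_{t\to\infty}y(t).
\end{equation}
By \eqref{contr} and \eqref{refl},
$y(t+1)\le\vartheta(t)y(t)+C\eta(t)$, where
\[
\vartheta(t)=C\sup_{\mu\in[\la,\ell]}
\big|\{(x,s)\in\Om_\mu\times(t,t+1):V_\mu u(x,s)<0\}\big|^{1/(N+1)}.
\]

We claim that there are $\rho,T>0$ such that $\vartheta(t)\le\frac12$ whenever
$t\ge T$ and $y(t)\le\rho$. If not, there are $t_n\to\infty$ with
$y(t_n)\to0$ and $\vartheta(t_n)>\frac12$. Choose $\mu_n\in[\la,\ell]$
witnessing the last inequality. Along a subsequence, $\mu_n\to\mu$ and
$u(t_n+\cdot)\to U\in\cA$. Here $\La(U(0))\le\la\le\mu$, and $U(0)\not\equiv0$
by \eqref{nonzero}. We cannot have both $U(0)\in E_+$ and $\La(U(0))=\mu$,
since then $\la=\mu\in\La(E_+)$. By Lemma \ref{rigid}, therefore, $V_\mu U>0$
in $\Om_\mu\times(0,1)$; for $\mu=\ell$ this is vacuous. Now \eqref{dom}
contradicts the choice of $\mu_n$, which proves the claim.

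Given $\ep\in(0,\rho)$, use \eqref{osc} and (H) to find $\tau\ge T$ with
$y(\tau)\le\ep$ and $C\eta(\tau)\le\ep/2$. As $\eta$ is nonincreasing, the
claim and induction give $y(\tau+j)\le\ep$ for $j=0,1,2,\dots$. By
\eqref{grow}, $y(t)\le2e^\beta\ep$ for all $t\ge\tau$. Hence $y(t)\to0$,
contrary to \eqref{osc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We first show that
\begin{equation}\label{alt}
\text{either $\La=0$ on $\om(u)$, or $\om(u)=\{z\}$ with $z\in E_+$.}
\end{equation}
Let $\la$ be the constant value of $\La$ on $\om(u)$, and assume $\la>0$. Given
$z\in\om(u)$, take $U\in\cA$ with values in $\om(u)$ and $U(0)=z$. Then
$\La^*(U)=\la$, so $\la<\ell$ by Lemma \ref{start}. If $z\notin E_+$,
Lemma \ref{rigid} gives $V_\la U(1)>0$ in $\Om_\la$. Lemma \ref{cone}(i) then
gives $\La<\la$ on $\om(U)\subset\om(u)$, which is impossible. Thus the
connected set $\om(u)$ lies in $E_+$, and \eqref{alt} follows.

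The reflected function $u(P_0x,t)$ solves a problem of the same type, so it
also satisfies \eqref{alt}. If the second alternative holds for either
function, then $\om(u)$ is a single equilibrium, which is even by
Lemma \ref{even}. Otherwise every $z\in\om(u)$ satisfies both $V_0z\ge0$ and
$V_0z\le0$, and is again even.

Finally, let $\La=0$ on $\om(u)$ and $z\in\om(u)\setminus\{0\}$. Write
$z=U(1)$, where $U\in\cA$ takes values in $\om(u)$. By \eqref{nonzero} and
\eqref{M}, $U(0)\not\equiv0$. So Lemma \ref{rigid} gives $V_\mu z>0$ in
$\Om_\mu$ for all $\mu\in(0,\ell)$. For $0\le s_1<s_2<a(x')$, the choice
$\mu=(s_1+s_2)/2$ yields $z(s_1,x')>z(s_2,x')$.
\end{proof}

\subsection{Proof of Lemma \ref{even}}\label{sub}

Suppose that $z\in E$ differs from $\tilde z=z\circ P_0\in E$. By a nodal
domain we mean a component $G$ of $\{z>0\}$; its projection to $\R^{N-1}$ is
denoted by $G'$. We claim that each nodal domain has $|G|\ge C^{-N-1}$ and has
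a \emph{center} $\la_G\ne0$ with the following properties:
\begin{itemize}
\item[(a)] $(x_1-\la_G)\,z_{x_1}\le0$ in $G$;
\item[(b)] $z$ (if $\la_G>0$) or $\tilde z$ (if $\la_G<0$) is mirrored over
$G'$ at $|\la_G|$.
\end{itemize}

Let $\la=\La(z,G)$ and $\tilde\la=\La(\tilde z,P_0G)$. If $x\in G_\la$, then
$z(P_\mu x)\ge z(x)>0$ for $\la\le\mu\le x_1$, so the segment from $x$ to
$P_\la x$ lies in $G$. Hence
\begin{equation}\label{seg}
P_\la x\in G,\quad z(P_\la x)\ge z(x),\quad z_{x_1}(x)\le0\qquad(x\in G_\la).
\end{equation}
If $\la=\tilde\la=0$, then \eqref{seg} and its analogue for $\tilde z$ give
$P_0G=G$ and $z\circ P_0\ge z$ in $G$. So $\tilde z=z$ in $G$, and by (L3) in
$\Om$, which we have excluded.

By symmetry it remains to treat the case $\la>0$, in which we take
$\la_G=\la$. By Lemma \ref{stop}, $|G|\ge C^{-N-1}$ and $V_\la z=0$ on a
component $D$ of $G_\la$. Let $\Sigma$ be the component of
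\[
\Om\cap P_\la\Om=\{x:2\la-a(x')<x_1<a(x')\}
\]
which contains $D$. By (L3), $z\circ P_\la=z$ in $\Sigma$. If
$x\in\partial\Sigma$, then $x$ or $P_\la x$ lies on $\partial\Om$, so $z(x)=0$.
The connected set $G$ thus meets $\Sigma$ but not $\partial\Sigma$, whence
$G\subset\Sigma$. This gives (b). Moreover, $P_\la G$ is a connected subset of
$\{z>0\}$ which meets $G$ by \eqref{seg}, so $P_\la G=G$. Now (a) follows from
\eqref{seg} by reflection, and the claim is proved.

Since $z\not\equiv0$, there is at least one nodal domain, and by the measure
bound there are finitely many. Interchanging $z$ and $\tilde z$ if necessary,
we may assume that some center is positive. Let $G$ have the least positive
center $\la$. The set $G'$ does not meet the projection of any nodal domain
with a negative center. Otherwise $z$ and $\tilde z$ would both be mirrored
over the intersection, and Lemma \ref{mirror} would give $z=\tilde z$.

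Thus all nodal domains which meet $\R\times G'$ have centers at least $\la$.
By (a), and since $\nabla z=0$ at the zeros of $z$ in $\Om$, the function
$z(\cdot,x')$ is nondecreasing on $(-a(x'),\la)$ for each $x'\in G'$. By
\eqref{zero}, it vanishes at the point $2\la-a(x')$ of this interval, and hence
on all of $(-a(x'),2\la-a(x'))$. With $A=\sup_{G'}a$, it follows that $z=0$ on
the nonempty open set
\[
(\la-A,\,2\la-A)\times\{x'\in G':a(x')>A-\la\}\subset\Om.
\]
By \eqref{flat}, $z\equiv0$, a contradiction. \qed

\section{Proof of Theorem \ref{thm2}}\label{pf2}

Since $\{\La=0\}$ is closed, the four statements are mutually exclusive.
Assume that (i) fails. Then $\la=\La^*(U)\in(0,\ell)$ by Lemma \ref{start}. By
Lemma \ref{null} and \eqref{nonzero}, no element of $\cA$ vanishes identically
at any time.

Let $z\in\alpha(U)$, so that $\La(z)\le\la$. Take $Z\in\cA$ with values in
$\alpha(U)$ and $Z(0)=z$. By Lemma \ref{cone}(ii) with $\kappa_n=1$, the
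function $V_\la Z(1)$ is not positive throughout $\Om_\la$. Hence
Lemma \ref{rigid} gives $z\in E_+$ and $\La(z)=\la$. As $\alpha(U)$ is
connected, we obtain
\[
\alpha(U)=\{\xi_*\},\qquad\xi_*\in E_+,\qquad\La(\xi_*)=\la.
\]
By Lemma \ref{count}, this cannot happen if $f(\cdot,0,0)\ge0$, which proves
the last assertion of the theorem.

Assume that (ii) fails as well. Then $U(\tau)\notin E_+$ for some $\tau$, since
otherwise the equation gives $U_t\equiv0$ and $U\in E_+$. By Lemma \ref{rigid},
$V_\la U(\tau+1)>0$ in $\Om_\la$. By Lemma \ref{cone}(i),
$\La<\la=\La(\xi_*)$ on $\om(U)$. The alternative \eqref{alt}, applied to $U$
with $h\equiv0$, now gives (iii) or (iv). \qed

\end{document}
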